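\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}
\usepackage{hyperref}
\calclayout

\renewcommand{\:}{\colon}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\newcommand{\cExt}{\mathcal E\mathit{xt}}
\newcommand{\Qcoh}{{\operatorname{\mathsf{--Qcoh}}}}
\newcommand{\Flat}{{\operatorname{\mathsf{--Flat}}}}
\newcommand{\Vect}{{\operatorname{\mathsf{--Vect}}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathfrak R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
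\newcommand{\fI}{\mathfrak I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\id}{\mathrm{id}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title[Enough infinite-dimensional vector bundles]
{The resolution property in infinite rank and \\
a global version of Neeman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that every quasi-coherent sheaf on a quasi-compact
semi-separated scheme is a quotient of a direct sum of locally free
sheaves of countable rank.
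 The same holds on quasi-compact algebraic spaces with affine diagonal,
and on Noetherian stacks with affine diagonal that are regular or have
finite cohomological dimension.
 The key result is that any morphism from a finitely presented sheaf to
a flat one factorizes through an infinite-dimensional vector bundle.
 It is valid on all quasi-compact stacks with affine diagonal and on
countable unions of such stacks along closed immersions.
 We deduce that the derived categories of flat sheaves and of vector
bundles are equivalent, which globalizes theorems of Neeman and
Positselski.
 We also obtain a Govorov--Lazard theorem for Noetherian stacks, and
show that every $\Gm$-gerbe over a quasi-compact stack with affine
diagonal carries a locally free twisted sheaf of countably infinite
rank.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Two classical theorems reduce flat modules over a ring $R$ to
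projective ones.
 The \emph{Govorov--Lazard theorem}~\cite{Gov,Laz} says that every
morphism from a finitely presented module to a flat one factorizes
through a finitely generated free module.
 Equivalently, flat modules are directed colimits of finitely generated
free ones.
 \emph{Neeman's theorem}~\cite[Theorem~8.6]{Neem} says that two
properties of a complex of flat modules $F^\bu$ are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item all morphisms to $F^\bu$ from complexes of projective modules are
null-homotopic;
\item $F^\bu$ is acyclic and its modules of cocycles are flat.
\end{enumerate}
 It identifies the homotopy category of projective modules with
the derived category of the exact category of flat modules.

 Positselski~\cite[Theorem~11.1 and Corollary~11.2]{Pneem} extended
Neeman's theorem to contramodules over a topological ring with
a countable base of open two-sided ideals.
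 His geometric motivation was that, for a commutative ring, flat
contramodules are the flat pro-quasi-coherent pro-sheaves on
an ind-affine ind-scheme.

 All these results are affine.
 On a nonaffine scheme there may be no nonzero projective
quasi-coherent sheaves.
 For this reason Murfet~\cite{Mur} took the derived category of flat
sheaves as the definition of a ``mock'' homotopy category of
projectives.
 Projective modules do have a global counterpart, namely Drinfeld's
\emph{infinite-dimensional vector bundles}~\cite{Dr}.
 These are the quasi-coherent sheaves whose modules of sections over
affine open subschemes are projective; we call them simply
\emph{vector bundles}.
 The difficulty is to construct enough of them.

 In finite rank, this is the problem of the \emph{resolution
property}~\cite{Tot,Gr}, which asks for every quasi-coherent sheaf to be
a quotient of a direct sum of vector bundles of finite rank.
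 The property holds for schemes with an ample family of line bundles.
 Totaro~\cite{Tot} showed that for Noetherian schemes it forces
the diagonal to be affine, and asked about the converse.
 For a general separated scheme of finite type over a field, the theorem
of Mathur and Schr\"oer~\cite{MS} provides it away from codimension
three.
 The weaker property in which infinite rank is allowed appears as
a hypothesis in the work of Estrada, Guil Asensio, Prest, and
Trlifaj~\cite{EGPT} and of Estrada and Sl\'avik~\cite{ES}.
 To our knowledge, it has been verified only by way of the finite rank
property.

 The aim of this paper is to show that this hypothesis is always
satisfied, and to obtain global forms of both classical theorems.
 Our first result (Theorem~\ref{resolution-theorem} and
Corollary~\ref{scheme-characterization}) is that the following
conditions on a quasi-compact, quasi-separated scheme $X$ are
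equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $X$ is semi-separated, that is, its diagonal is affine;
\item every quasi-coherent sheaf on $X$ is a quotient of a flat one;
\item every quasi-coherent sheaf on $X$ is a quotient of a direct sum
of locally free sheaves of countable rank.
\end{enumerate}
 The implication (a)~$\Longrightarrow$~(b) is well
known~\cite{AJL,Mur,EP}, and its converse is due to Sl\'avik and
\v S\v tov\'\i\v cek~\cite{SS}.
 The new assertion is that these conditions imply~(c).
 We also prove~(c) for quasi-compact algebraic spaces with affine
diagonal, for regular Noetherian stacks with affine diagonal, and for
all stacks of finite type with affine diagonal over a field of
characteristic zero.

 Our second result is a global Neeman theorem
(Theorem~\ref{global-neeman}).
 Let $\fX$ be the union of a sequence of closed immersions of
quasi-compact algebraic stacks with affine diagonal.
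 This includes schemes, formal schemes, and ind-schemes with
the respective countability and separation properties.
 For a complex $\fF^\bu$ of flat pro-sheaves on~$\fX$, the following
conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}${}^{\mathrm g}$}
\item every morphism to $\fF^\bu$ from a complex of vector bundles
factorizes, up to homotopy, through an acyclic complex in the exact
category of vector bundles;
\item $\fF^\bu$ is acyclic in the exact category of flat pro-sheaves.
\end{enumerate}
 Moreover, there is a triangulated equivalence
$\sD(\fX\Vect)\simeq\sD(\fX\Flat)$ between the derived categories of
vector bundles and of flat pro-sheaves.
 For an ind-affine~$\fX$, this is the commutative case of
the equivalence in~\cite{Pneem}.
 For a quasi-compact semi-separated scheme, it was obtained
in~\cite{ES} under the hypothesis of enough vector bundles.

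 Our third result is that every flat quasi-coherent sheaf on
a Noetherian stack with affine diagonal is a directed colimit of
countably generated vector bundles (Theorem~\ref{govorov-lazard}).
 The earlier global substitutes for the Govorov--Lazard
theorem~\cite{EGO,PS,Pflcc} use countably presented flat sheaves in
place of vector bundles.
 Such sheaves have local projective dimension at most~$1$, while
ours have local projective dimension~$0$.

 The fourth result concerns Grothendieck's question whether cohomological
Brauer classes come from Azumaya algebras.
 De Jong, Lieblich, and Shin~\cite{DLS} introduced its infinite rank
version: does a $\Gm$-gerbe carry a locally free twisted sheaf of
positive, possibly infinite rank?
 They proved that it does over algebraic spaces with the resolution
property and over certain pinchings of projective schemes, and that
some hypothesis is needed.
 Theorem~\ref{twisted-theorem} gives a positive answer over every
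quasi-compact algebraic stack with affine diagonal, and in particular
over every quasi-compact separated scheme.

 Let us describe the construction behind these results.
 Suppose given a morphism $M_0\rarrow F$ from a finitely presented sheaf
to a flat one.
 It is easy to factorize it through a sequence of finitely presented
sheaves $M_0\rarrow M_1\rarrow\dotsb$ with a flat colimit.
 For the colimit to be locally projective, one needs enough local linear
functionals on each $M_n$ to extend to all later terms.
 Now a functional defined over an affine cover $p\:U\rarrow X$ is
the same thing as a global morphism $M_n\rarrow p_*\cO_U$, and
\emph{the sheaf $p_*\cO_U$ is flat when the diagonal is affine}.
 So we add copies of $p_*\cO_U$ to the flat target at each step, and
continue the sequence over the enlarged target.
 The functionals then extend automatically.

 Detecting projectivity of a countable colimit by a stabilization
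condition is an idea of Raynaud and Gruson~\cite{RG}.
 Bundles of infinite rank were constructed as colimits of coherent
sheaves in~\cite{DLS}.
 Our method uses infinite rank in an essential way and says nothing
about the resolution property in finite rank.

 Sections~\ref{bundles-secn}--\ref{ind-stacks-secn} are preliminary, and
the factorization theorem is proved in Section~\ref{factorization-secn}.
 Section~\ref{enough-flats-secn} constructs flat generators on stacks;
it is not needed for schemes.
 The four results above are deduced in
Sections~\ref{resolution-secn}--\ref{neeman-secn}.

\Section{Vector Bundles} \label{bundles-secn}

 In this paper, a \emph{stack} is a quasi-compact algebraic stack with
affine diagonal.
 A scheme is a stack in this sense if and only if it is quasi-compact
and semi-separated.
 The word \emph{sheaf} means a quasi-coherent sheaf.
 We denote the category of sheaves on $X$ by $X\Qcoh$, and identify
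sheaves on an affine scheme $U$ with $\cO(U)$-modules.

 A \emph{chart} of a stack $X$ is a flat surjective morphism
$p\:U\rarrow X$ from an affine scheme.
 We do not require $p$ to be of finite type.
 Since the diagonal of $X$ is affine, $p$~is an affine morphism.
 Hence the functor $p_*$ is exact, commutes with base change, satisfies
the projection formula, and takes flat modules to flat sheaves.
 The functor $p^*$ is exact and faithful, and it reflects flatness.

\begin{prop} \label{approximation}
 For any stack $X$, the category $X\Qcoh$ is locally finitely
presentable, and its finitely presentable objects are the sheaves of
finite presentation.
\end{prop}

\begin{proof}
 For schemes, this is~\cite[Corollaire~6.9.12]{EGA1}; for Noetherian
stacks, see~\cite[Proposition~15.4]{LMB}; and for algebraic spaces,
see~\cite[Theorem~A]{Ry1}.
 In general, by the main theorem of~\cite{Ry2}, there is an affine
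morphism from $X$ to a Noetherian algebraic stack.
 The pull-backs of coherent sheaves form a generating set of finitely
presentable objects.
\end{proof}

 In particular, the functor $\Gamma(X,{-})$ preserves directed colimits,
and every sheaf is the directed union of its subsheaves of finite type.
 The category of complexes of sheaves is also locally finitely
presentable, being generated by the two-term contractible complexes of
finitely presented sheaves.
 Its finitely presentable objects are the bounded complexes of finitely
presented sheaves.

 A sheaf $P$ on $X$ is a \emph{vector bundle} if its pull-back to every
affine scheme over $X$ is a projective module.
 A sheaf is \emph{countably generated} if all these pull-backs are
countably generated modules.
 It is \emph{locally free of rank\/~$\aleph_0$} if they are all free of
countably infinite rank.

\begin{lem} \label{descent}
 Let $p\:U\rarrow X$ be a chart and $P$ be a sheaf on~$X$.
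 If $p^*P$ is a projective (respectively, countably generated) module,
then $P$ is a vector bundle (respectively, is countably generated).
\end{lem}

\begin{proof}
 For any affine scheme $V$ over $X$, the scheme $V\times_XU$ is affine
and faithfully flat over~$V$.
 Both properties descend along faithfully flat ring homomorphisms.
 For projectivity, this is the theorem of Raynaud and Gruson~\cite{RG};
see~\cite[Tag~05A9]{SP}.
\end{proof}

 The next two lemmas are well known.

\begin{lem} \label{projectivity-criterion}
 Let $N$ be a countably generated module over a ring~$A$.
 Assume that every finite subset of $N$ is fixed pointwise by
an endomorphism of $N$ that factorizes through a finitely generated
free module.
 Then $N$ is projective.
\end{lem}

\begin{proof}
 Let $x_1$, $x_2$,~\dots\ generate~$N$, and put $\pi_0=\id_N$.
 Given $\pi_{j-1}$, choose morphisms $w_j\:N\rarrow A^{r_j}$ and
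$v_j\:A^{r_j}\rarrow N$ such that $v_jw_j$ fixes
$\pi_{j-1}(x_1)$,~\dots, $\pi_{j-1}(x_j)$.
 Put $\pi_j=(\id-v_jw_j)\pi_{j-1}$.
 Then every element of $N$ is annihilated by almost all~$\pi_j$.
 So the maps $w_j\pi_{j-1}$ define a morphism
$N\rarrow\bigoplus_jA^{r_j}$.
 Its composition with $(v_j)_j$ is $\sum_j(\pi_{j-1}-\pi_j)=\id_N$.
\end{proof}

\begin{lem} \label{swindle}
 Let $N$ be a countably generated projective module over a commutative
ring~$A$. \par
\textup{(a)} The module $N\oplus A^{(\omega)}$ is isomorphic to
$A^{(\omega)}$. \par
\textup{(b)} If $N\ne\m N$ for all maximal ideals\/ $\m\subset A$, then
$N^{(\omega)}\simeq A^{(\omega)}$.
\end{lem}

\begin{proof}
 Part~(a) is the Eilenberg swindle.
 In part~(b), the trace ideal $T$ of $N$ satisfies $TN=N$, so $T=A$.
 Hence $A$ is a direct summand of a finite power of~$N$.
 Then $A^{(\omega)}$ is a direct summand of $N^{(\omega)}$, and (a)
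applies to the complement.
\end{proof}

\Section{Ind-Stacks and Flat Pro-Sheaves} \label{ind-stacks-secn}

 By an \emph{ind-stack} $\fX$ we mean a sequence of closed immersions of
stacks
$$
 X_1\rarrow X_2\rarrow X_3\rarrow\dotsb
$$
 A stack is viewed as an ind-stack by means of the constant sequence.
 The pull-back to $X_l$ of a sheaf $N$ on $X_m$, where $l\le m$, is
denoted by~$N|_{X_l}$.

 A \emph{flat pro-sheaf} $\fF$ on $\fX$ is a sequence of flat sheaves
$\fF_n$ on $X_n$ together with isomorphisms
$\fF_{n+1}|_{X_n}\simeq\fF_n$.
 For ind-schemes, these are the flat pro-quasi-coherent pro-sheaves
of~\cite[Section~7.11.3]{BD} and~\cite{Psemten}; see also~\cite{Pvf}.
 We call $\fF$ a (\emph{countably generated}) \emph{vector bundle} if
all the $\fF_n$ are.

 Flat pro-sheaves form an exact category $\fX\Flat$, in which a short
sequence is exact if it is exact on every~$X_n$.
 A morphism that is surjective on every $X_n$ is an admissible
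epimorphism, because short exact sequences of flat sheaves remain exact
after pull-back.
 Direct sums and directed colimits in $\fX\Flat$ are computed on
each~$X_n$.
 The full subcategory of vector bundles $\fX\Vect$ is closed under
extensions and direct sums, and we give it the inherited exact
structure.

 We do not assume that $\fX$ is covered by ind-affine open substacks.
 The following lemma is sufficient for our purposes.

\begin{lem} \label{compatible-charts}
 For any ind-stack\/ $\fX$, there are charts $p_n\:U_n\rarrow X_n$
together with isomorphisms $U_n\simeq U_{n+1}\times_{X_{n+1}}X_n$
over~$X_n$.
 The sheaves\/ $\fB_n=p_n{}_*\cO_{U_n}$ form a flat pro-sheaf\/~$\fB$.
\end{lem}

\begin{proof}
 We first construct smooth charts $V_l\rarrow X_l$ together with
$X_l$-morphisms $V_{l+1}\times_{X_{l+1}}X_l\rarrow V_l$.
 Given $V_l$, choose a smooth chart $W\rarrow X_{l+1}$, and consider
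the closed subscheme $W'=W\times_{X_{l+1}}X_l\subset W$.
 The projection $W'\times_{X_l}V_l\rarrow W'$ is smooth and surjective.
 So there are an \'etale surjection $T\rarrow W'$ and an $X_l$-morphism
$T\rarrow V_l$ \,\cite[Corollaire~17.16.3]{EGA4}.
 By~\cite[Proposition~18.1.1]{EGA4}, the scheme $T$ is covered by open
subschemes of the form $T_a\times_WW'$, where the $T_a$ are affine and
\'etale over~$W$.
 The schemes $T_a$ and the affine open subschemes of $W\setminus W'$
form an \'etale covering of~$W$.
 Take $V_{l+1}$ to be the disjoint union of a finite subcovering.

 Now put $U_n=\varprojlim_{l\ge n}(V_l\times_{X_l}X_n)$.
 This is an affine scheme.
 It is the relative spectrum of a directed colimit of faithfully flat
$\cO_{X_n}$-algebras, so it is faithfully flat over~$X_n$.
 The required isomorphisms hold by construction, and the last assertion
follows by base change.
\end{proof}

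\Section{Factorization through Vector Bundles}
\label{factorization-secn}

 The aim of this section is to prove the following theorem, from which
all our results are derived.
 We state it for complexes, as this will be needed in
Section~\ref{neeman-secn}.

\begin{thm} \label{factorization-theorem}
 Let\/ $\fX$ be an ind-stack and\/ $\fF^\bu$ be a complex of flat
pro-sheaves on\/~$\fX$.
 Let $M^\bu$ be a bounded complex of finitely presented sheaves on $X_n$
for some $n\ge1$, and let $f\:M^\bu\rarrow\fF_n^\bu$ be a morphism of
complexes.
 Then there are a complex of countably generated vector bundles\/
$\fP^\bu$ on\/ $\fX$ and a morphism of complexes\/
$\fP^\bu\rarrow\fF^\bu$ such that $f$~factorizes through\/
$\fP_n^\bu\rarrow\fF_n^\bu$.
\end{thm}

 We start with a version for sheaves of the content of an element of
a flat module (cf.~\cite{OR}).
 Let $M$ be a finitely presented sheaf on a stack~$X$.
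 The sheaf $M^\vee=\cHom(M,\cO_X)$ is quasi-coherent, and its formation
commutes with flat pull-back.
 Given a subsheaf $\Phi\subset M^\vee$, we say that a morphism
$g\:M\rarrow G$ \emph{has coefficients in\/~$\Phi$} if it lies in
the image of the ev\-al\-u\-a\-tion map
$$
 \Gamma(X,\,\Phi\ot G)\lhook\joinrel\relbar\joinrel\rightarrow
 \Hom(M,G)
$$
(we only use this for flat~$G$, in which case the map is injective).
 If this holds and $d\:M'\rarrow M$ is a morphism of finitely presented
sheaves, then $gd$ has coefficients in $d^\vee(\Phi)\subset M'{}^\vee$.

\begin{lem} \label{coefficients}
 Let $M$ be a finitely presented sheaf on a stack $X$, and let
$p\:U\rarrow X$ be a chart. \par
\textup{(a)} Any morphism from $M$ to a flat sheaf has coefficients in
some subsheaf of finite type\/ $\Phi\subset M^\vee$. \par
\textup{(b)} Let\/ $\Phi\subset M^\vee$ be a subsheaf of finite type, and
let $\phi_1$,~\dots, $\phi_r$ generate the module
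$p^*\Phi\subset(p^*M)^\vee$.
 Put $u=(\phi_1,\dotsc,\phi_r)\:p^*M\rarrow\cO_U^r$.
 Then the adjoint morphism $\tilde u\:M\rarrow p_*\cO_U^r$ has
coefficients in\/~$\Phi$. \par
\textup{(c)} In the notation of~\textup{(b)}, if $g\:M\rarrow G$ has
coefficients in\/~$\Phi$, then $p^*g$ factorizes through~$u$.
\end{lem}

\begin{proof}
 (a)~For a flat sheaf $G$, the morphism $M^\vee\ot G\rarrow\cHom(M,G)$
is an isomorphism.
 It remains to write $M^\vee$ as the directed union of its subsheaves of
finite type and to use that $\Gamma(X,{-})$ preserves directed colimits.

 (b)~Let $e_1$,~\dots, $e_r$ be the standard basis of $\cO_U^r$.
 By the projection formula,
$\Gamma(X,\,\Phi\ot p_*\cO_U^r)=\Gamma(U,\,p^*\Phi\ot\cO_U^r)$.
 The element $\sum_i\phi_i\ot e_i$ of this group is taken
to~$\tilde u$ by evaluation.

 (c)~The morphism $p^*g$ comes from an element of the module
$p^*\Phi\ot p^*G$.
 Write this element as $\sum_i\phi_i\ot y_i$ with $y_i\in p^*G$.
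 Then $p^*g=vu$, where $v(e_i)=y_i$.
\end{proof}

 The point of the lemma is that $\tilde u$ itself satisfies
the assumption of~(c).
 So adding $\tilde u$ as a new component to $g$ creates no new
coefficients.

\begin{proof}[Proof of Theorem~\ref{factorization-theorem}]
 Fix charts $p_m\:U_m\rarrow X_m$ and the flat pro-sheaf $\fB$ as in
Lemma~\ref{compatible-charts}.
 For all $m\ge n$, we will construct a complex of flat pro-sheaves
$\fG(m)^\bu$, a bounded complex of finitely presented sheaves $M(m)^\bu$
on $X_m$, and morphisms of complexes
$$
 g(m)\:M(m)^\bu\rarrow\fG(m)_m^\bu,\qquad
 t(m)\:M(m)^\bu\rarrow M(m+1)^\bu|_{X_m}.
$$
 We begin with $\fG(n)^\bu=\fF^\bu$, \ $M(n)^\bu=M^\bu$, and $g(n)=f$.

\medskip
 \emph{The inductive step.}
 Suppose that $\fG(m)^\bu$, $M(m)^\bu$, and $g(m)$ are given, and write
$p=p_m$ and $U=U_m$.
 Using Lemma~\ref{coefficients}(a) and descending induction on~$q$,
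choose subsheaves of finite type $\Phi^q\subset(M(m)^q)^\vee$ such that
$g(m)^q$ has coefficients in $\Phi^q$ and
$d^\vee(\Phi^{q+1})\subset\Phi^q$.
 Lemma~\ref{coefficients}(b) provides morphisms
$$
 u^q\:p^*M(m)^q\rarrow\cO_U^{r_q},\qquad
 \tilde u^q\:M(m)^q\rarrow\fB_m^{r_q}.
$$
 We take $r_q=0$ whenever $M(m)^q=0$.

 Let $\fD^\bu$ be the complex with the terms
$\fD^q=\fB^{r_q}\oplus\fB^{r_{q+1}}$ and the differential
$(x,y)\longmapsto(y,0)$.
 Put $\fG(m+1)^\bu=\fG(m)^\bu\oplus\fD^\bu$.
 The maps
$$
 h(m)^q=(g(m)^q,\ \tilde u^q,\ \tilde u^{q+1}d)
$$
form a morphism of complexes $h(m)\:M(m)^\bu\rarrow\fG(m+1)_m^\bu$.
 All three components of $h(m)^q$ have coefficients in~$\Phi^q$.
 By Lemma~\ref{coefficients}(c), we have $p^*h(m)^q=v^qu^q$ for some
morphisms $v^q\:\cO_U^{r_q}\rarrow p^*\fG(m+1)_m^q$.

 Represent the complex $\fG(m+1)_{m+1}^\bu$ as a directed colimit of
bounded complexes $N_\alpha^\bu$ of finitely presented sheaves
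on~$X_{m+1}$.
 Then $\fG(m+1)_m^\bu=\varinjlim_\alpha N_\alpha^\bu|_{X_m}$.
 For a large enough~$\alpha$, the morphism $h(m)$ lifts to a morphism of
complexes $t\:M(m)^\bu\rarrow N_\alpha^\bu|_{X_m}$, and every $v^q$ lifts
to a morphism $\bar v^q\:\cO_U^{r_q}\rarrow p^*(N_\alpha^q|_{X_m})$.
 The morphisms $p^*t^q$ and $\bar v^qu^q$ agree in the colimit.
 Their sources are finitely generated, and vanish for almost all~$q$.
 So, after increasing~$\alpha$, we have $p^*t^q=\bar v^qu^q$ for all~$q$.

 Put $M(m+1)^\bu=N_\alpha^\bu$ and $t(m)=t$, and let $g(m+1)$ be
the canonical morphism to the colimit.
 We have achieved that
\begin{gather}
 g(m+1)|_{X_m}\circ t(m)=h(m), \label{compatibility} \\
 p_m^*t(m)^q \text{ \,factorizes through $u^q$ for every $q$.}
 \label{through-free}
\end{gather}

\medskip
 \emph{Passing to the colimit.}
 For every $l\ge1$, put
$$
 \fP_l^\bu=\varinjlim\nolimits_{m\ge\max(l,n)}M(m)^\bu|_{X_l},
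$$
with the transition morphisms induced by the~$t(m)$.
 Clearly, $\fP_{l+1}^\bu|_{X_l}\simeq\fP_l^\bu$.
 Denote by $c(m)\:M(m)^\bu\rarrow\fP_m^\bu$ the canonical morphism.

 By~\eqref{compatibility}, the morphisms $g(m')$ are compatible with
the transition morphisms and with the projections
$\fG(m'+1)^\bu\rarrow\fG(m')^\bu$.
 So for every $m\ge n$ they induce morphisms
$\pi(m)_l\:\fP_l^\bu\rarrow\fG(m)_l^\bu$, compatible with
the pull-backs in~$l$, such that
$$
 \pi(m)_m\circ c(m)=g(m),\qquad \pi(m+1)_m\circ c(m)=h(m).
$$
 In particular, $f=\pi(n)_n\circ c(n)$.
 It remains to show that each $\fP_l^q$ is a countably generated vector
bundle.

\medskip
 \emph{Projectivity.}
 Fix $q$ and $m\ge n$, and let $u^q$ be the morphism chosen at
the $m$-th step.
 Composing $\pi(m+1)_m^q$ with the projection onto the summand
$\fB_m^{r_q}$ and using adjunction, we obtain a morphism
$$
 w\:p_m^*\fP_m^q\rarrow\cO_{U_m}^{r_q}
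 \quad\text{with}\quad w\circ p_m^*c(m)^q=u^q.
$$
 On the other hand, $c(m)$ factorizes through $t(m)$.
 So by~\eqref{through-free} there is a morphism
$$
 v\:\cO_{U_m}^{r_q}\rarrow p_m^*\fP_m^q
 \quad\text{with}\quad v\circ u^q=p_m^*c(m)^q.
$$
 Hence the endomorphism $vw$ of $p_m^*\fP_m^q$ satisfies
$vw\circ p_m^*c(m)^q=p_m^*c(m)^q$.

 Now fix $l$, and pull these endomorphisms back along $U_l\rarrow U_m$
for all $m\ge\max(l,n)$.
 The module $p_l^*\fP_l^q$ is the colimit of the sequence of finitely
presented modules $p_l^*(M(m)^q|_{X_l})$.
 The image of each of them is fixed pointwise by an endomorphism that
factorizes through a finitely generated free module.
 By Lemma~\ref{projectivity-criterion}, the countably generated module
$p_l^*\fP_l^q$ is projective.
 Lemma~\ref{descent} finishes the proof.
\end{proof}

\begin{cor} \label{flats-are-quotients}
\textup{(a)} On any stack, every morphism from a finitely presented
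sheaf to a flat sheaf factorizes through a countably generated vector
bundle. \par
\textup{(b)} On any ind-stack, every flat pro-sheaf\/ $\fF$ is
the target of an admissible epimorphism from a direct sum of countably
generated vector bundles.
\end{cor}

\begin{proof}
 For~(a), apply the theorem to complexes concentrated in degree~$0$ and
take the term~$\fP^0$.
 For~(b), do the same for all $n\ge1$ and all morphisms to $\fF_n$ from
a set of representatives of the finitely presented sheaves on~$X_n$, and
take the direct sum.
\end{proof}

\Section{Stacks with Enough Flat Sheaves} \label{enough-flats-secn}

 We say that a stack \emph{has enough flat sheaves} if every sheaf on it
is a quotient of a flat one.
 All quasi-compact semi-separated schemes have this property;
see~\cite[Lemma~A.1]{EP}, which goes back to~\cite{AJL,Mur}.
 The aim of this section is to extend this fact to stacks.
 A stack $X$ has \emph{cohomological dimension\/~$\le d$} if
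$H^i(X,N)=0$ for all sheaves $N$ and all $i>d$.

\begin{thm} \label{enough-flats}
 Let $X$ be a stack admitting an affine morphism to a Noetherian stack
that is either regular or of finite cohomological dimension.
 Then $X$ has enough flat sheaves.
\end{thm}

 In this section, $p\:U\rarrow X$ is a smooth chart and $A=\cO(U)$.
 We work in the derived category $\sD=\sD^{\mathsf b}_{\mathsf{qc}}(X)$
of complexes of $\cO_X$-modules with bounded quasi-coherent cohomology;
see~\cite[Section~1]{HR}.
 The functors $p^*$ and $p_*$ extend to an adjoint pair between $\sD$
and the bounded derived category of $A$-modules.

\begin{lem} \label{finite-flat-dimension}
 Let $Q\in\sD$ be an object with $H^i(Q)=0$ for $i>0$, such that $p^*Q$
has finite flat dimension.
 Then $H^0(Q)$ is a quotient of a flat sheaf.
\end{lem}

\begin{proof}
 Represent $p^*Q$ by a complex of flat $A$-modules
$L^{-a}\rarrow\dotsb\rarrow L^0$, and argue by induction on~$a$.
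 If $a=0$, then $Q$ is a flat sheaf.

 Let $a\ge1$.
 The projection $\phi\:p^*Q\rarrow L^{-a}[a]$ has an adjoint
$\psi\:Q\rarrow p_*L^{-a}[a]$.
 Complete it to a distinguished triangle
$Q'\rarrow Q\rarrow p_*L^{-a}[a]\rarrow Q'[1]$.
 For every $A$-module $N$, the map $H^{-a}(N\ot^{\mathbb L}_A\phi)$ is
injective.
 Since $\phi$ factorizes through $p^*\psi$, the map
$H^{-a}(N\ot_A^{\mathbb L}p^*\psi)$ is injective, too.
 The module $p^*p_*L^{-a}$ is flat.
 So the long exact sequence shows that $N\ot_A^{\mathbb L}p^*Q'$ has
cohomology only in the degrees from $-a+1$ to~$0$.
 Thus $p^*Q'$ is represented by a complex of flat modules in these
degrees.
 Finally, $H^0(Q')\rarrow H^0(Q)$ is surjective because $a\ge1$, and
the induction assumption applies to~$Q'$.
\end{proof}

\begin{lem} \label{ext-vanishing}
 Let $X$ be a Noetherian stack of cohomological dimension\/~$\le d$, and
let $G$ be a countably generated flat sheaf on~$X$.
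 Then\/ $\Ext^i(G,N)=0$ for all sheaves $N$ and all $i>d+1$.
\end{lem}

\begin{proof}
 Write $G$ as the union of a chain of coherent subsheaves
$G_1\subset G_2\subset\dotsb$.
 By the Govorov--Lazard theorem, after passing to a subsequence, each
map $p^*G_n\rarrow p^*G_{n+1}$ factorizes through a finitely generated
free module.
 Then the morphisms of quasi-coherent sheaves
$\cExt^j(G_{n+1},N)\rarrow\cExt^j(G_n,N)$ vanish for $j>0$.
 Consider the spectral sequences
$$
 H^s(X,\cExt^j(G_n,N))\Longrightarrow\Ext^{s+j}(G_n,N).
$$
 In a total degree $i>d$, there are at most $d+1$ nonzero terms, and all
of them have $j>0$.
 So any composition of $d+1$ consecutive transition maps in the tower
$(\Ext^i(G_n,N))_n$ is zero.
 The assertion follows from the Milnor exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{enough-flats}]
 If $f\:X\rarrow Y$ is affine, then $f^*f_*M\rarrow M$ is surjective for
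every sheaf $M$, and $f^*$ preserves flatness.
 So we can assume that $X$ itself is Noetherian, and either regular or
of finite cohomological dimension.
 It suffices to represent a coherent sheaf $M$ as a quotient of a flat
one.
 If $X$ is regular, apply Lemma~\ref{finite-flat-dimension} to $Q=M$.

 Assume that $X$ has cohomological dimension~$\le d$.
 We combine an approximation argument in the style of Lipman and
Neeman~\cite{LN} with Mathew's descendability~\cite[Section~3]{Mat}.
 Let $\sQ\subset\sD$ consist of the objects $Q$ such that $p^*Q$ has
finite flat dimension and there is an integer $e$ with
$\Hom_\sD(Q,N[i])=0$ for all sheaves $N$ and all $i\ge e$.
 This is a triangulated subcategory.
 By Lemma~\ref{ext-vanishing}, it contains the countably generated flat
sheaves.
 Call an object $E\in\sD$ \emph{approximable} if for every $m$ there is
a morphism $Q\rarrow E$ with $Q\in\sQ$ whose cone has cohomology only in
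degrees~$\le-m$.

 Approximable objects are closed under shifts and cones.
 Indeed, let $E'\rarrow E$ be a morphism between such objects.
 Choose an approximation $Q'\rarrow E'$ of order~$m$, and let $e$ be
a bound for $Q'$ as above.
 Choose an approximation $Q\rarrow E$ of order $\max(m,e)$.
 Then $Q'\rarrow E$ lifts to a morphism $Q'\rarrow Q$.
 By the $3\times3$ lemma, the cone of this lift is an approximation of
order $m$ to the cone of $E'\rarrow E$.

 The sheaf $B=p_*\cO_U$ is flat and countably generated, since $p$ is of
finite type.
 For any countably generated $A$-module $E$, the sheaf $p_*E$ is
approximable.
 To see this, resolve $E$ by countably generated free modules and apply
$p_*$ to the silly truncations of the resolution.

 The morphism $\cO_X\rarrow B$ becomes a split monomorphism after
applying~$p^*$.
 So $C=B/\cO_X$ is also flat and countably generated.
 Splicing the short exact sequences
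$0\rarrow C^{\ot i}\rarrow B\ot C^{\ot i}\rarrow C^{\ot i+1}\rarrow0$,
we get an exact sequence
$$
 0\rarrow\cO_X\rarrow T^0\rarrow\dotsb\rarrow T^{d+1}\rarrow
 C^{\ot d+2}\rarrow0,\qquad T^i=B\ot C^{\ot i}.
$$
 Its class in $\Ext^{d+2}(C^{\ot d+2},\cO_X)$ vanishes by
Lemma~\ref{ext-vanishing}.
 Hence $\cO_X$ is a direct summand of the complex of flat sheaves
$T^\bu$ in~$\sD$.
 Taking the derived tensor product with $M$, we see that
$M\ot T^\bu\simeq M\oplus M'$ for some $M'\in\sD$.

 The terms $M\ot T^i=p_*p^*(M\ot C^{\ot i})$ are approximable, hence so
is $M\oplus M'$.
 The cone of its endomorphism $0\oplus\id_{M'}$ is $M\oplus M[1]$.
 So there is a morphism $Q\rarrow M\oplus M[1]$ with $Q\in\sQ$ whose cone
has cohomology only in degrees~$\le-1$.
 Then $H^i(Q)=0$ for $i>0$, and $H^0(Q)\rarrow M$ is surjective.
 It remains to apply Lemma~\ref{finite-flat-dimension}.
\end{proof}

\Section{The Resolution Property and Twisted Sheaves}
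\label{resolution-secn}

 Now we can prove the first result stated in the introduction.

\begin{thm} \label{resolution-theorem}
 Let $X$ be a stack with enough flat sheaves.
 Then every quasi-coherent sheaf on $X$ is a quotient of a direct sum of
locally free sheaves of rank\/~$\aleph_0$.
 This applies to
\begin{enumerate}
\item all quasi-compact semi-separated schemes;
\item all quasi-compact algebraic spaces with affine diagonal;
\item all regular Noetherian algebraic stacks with affine diagonal;
\item all Noetherian algebraic stacks with affine diagonal of finite
cohomological dimension, and in particular all algebraic stacks of
finite type with affine diagonal over a field of characteristic zero.
\end{enumerate}
\end{thm}

\begin{proof}
 By Corollary~\ref{flats-are-quotients}(b), every flat sheaf is
a quotient of a direct sum of countably generated vector bundles.
 Such a bundle $P$ is a quotient of $P\oplus\cO_X^{(\omega)}$, which is
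locally free of rank $\aleph_0$ by Lemma~\ref{swindle}(a).
 This proves the first assertion.

 In case~(1), there are enough flat sheaves by~\cite[Lemma~A.1]{EP}.
 In the other cases we use Theorem~\ref{enough-flats}.
 An algebraic space as in~(2) is affine over an algebraic space of finite
type over $\boZ$ with affine diagonal~\cite[Theorems~C and~D]{Ry1}.
 Quasi-compact, quasi-separated algebraic spaces have finite
cohomological dimension~\cite[Cohomology of Algebraic Spaces]{SP}.
 The stacks of characteristic zero in~(4) have finite cohomological
dimension by~\cite[Theorem~1.4.2]{DG}.
\end{proof}

\begin{cor} \label{scheme-characterization}
 A quasi-compact, quasi-separated scheme is semi-separated if and only
if every quasi-coherent sheaf on it is a quotient of a direct sum of
locally free sheaves of countable rank.
\end{cor}

\begin{proof}
 The ``only if'' part is Theorem~\ref{resolution-theorem}(1).
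 Conversely, a quasi-compact, quasi-separated scheme with a flat
generator is semi-separated by the main theorem of~\cite{SS}.
\end{proof}

\begin{rem}
 In particular, the hypothesis of enough infinite-dimensional vector
bundles, under which the vector bundle model structure on complexes of
quasi-coherent sheaves was constructed in~\cite{EGPT}, holds for all
quasi-compact semi-separated schemes.
\end{rem}

 Let $\cG\rarrow X$ be a $\Gm$-gerbe.
 The action of the inertia decomposes every sheaf on $\cG$ functorially
into a direct sum of components indexed by the weights $w\in\boZ$.
 The sheaves of weight~$1$ are called \emph{twisted
sheaves}~\cite{Lieb,DLS}.
 The next theorem does not assume the existence of enough flat sheaves.

\begin{thm} \label{twisted-theorem}
 Let $X$ be a quasi-compact algebraic stack with affine diagonal, and
let\/ $\cG\rarrow X$ be a\/ $\Gm$-gerbe.
 Then there is a twisted sheaf on\/ $\cG$ that is locally free of
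rank\/~$\aleph_0$.
\end{thm}

\begin{proof}
 The diagonal $\cG\rarrow\cG\times_X\cG$ is a $\Gm$-torsor.
 So $\cG$ is quasi-compact with affine diagonal.
 Choose a chart $p\:U\rarrow\cG$, and let $F$ be the component of
weight~$1$ of the flat sheaf $p_*\cO_U$.

 All the fibers of $F$ are nonzero.
 Indeed, let $\Spec K\rarrow\cG$ be a point with values in a field.
 The fiber of $p_*\cO_U$ at this point is the ring of functions on
$U\times_\cG\Spec K$.
 This scheme is a $\Gm$-torsor over the nonempty affine scheme
$U\times_X\Spec K$.
 So the component of weight~$1$ is an invertible module over a nonzero
ring.

 By Corollary~\ref{flats-are-quotients}(b), there is a surjection
$\bigoplus_iP_i\rarrow F$, where the $P_i$ are countably generated
vector bundles.
 Passing to the components of weight~$1$, we can assume that the $P_i$
are twisted sheaves.
 For every maximal ideal $\m\subset\cO(U)$, we have
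$p^*P_i\ne\m\,p^*P_i$ for some~$i$.
 So the trace ideals of the projective modules $p^*P_i$ generate the unit
ideal, and finitely many of them already do.
 The direct sum $P$ of the corresponding bundles $P_i$ is countably
generated and has nonzero fibers at all points of~$\cG$.
 By Lemma~\ref{swindle}(b), the twisted sheaf $P^{(\omega)}$ is locally
free of rank~$\aleph_0$.
\end{proof}

\Section{Flat Sheaves as Directed Colimits of Vector Bundles}
\label{lazard-secn}

 For modules, the factorization property immediately implies that flat
modules are directed colimits of free ones.
 Our vector bundles are not finitely presentable, so this argument is
not available.
 Instead, we carry out the construction of
Section~\ref{factorization-secn} for a whole diagram at once.

\begin{thm} \label{govorov-lazard}
 A quasi-coherent sheaf on a Noetherian algebraic stack with affine
diagonal is flat if and only if it is a directed colimit of countably
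generated vector bundles.
\end{thm}

 Fix a smooth chart $p\:U\rarrow X$ of a Noetherian stack~$X$.
 Call a morphism of coherent sheaves $t\:M\rarrow M'$ \emph{good} if
\begin{itemize}
\item $p^*t$ factorizes through a finitely generated free module, and
\item every morphism $p^*M\rarrow\cO_U$ factorizes through~$p^*t$.
\end{itemize}

\begin{lem} \label{good-morphisms}
\textup{(a)} Any morphism $f\:M\rarrow F$ from a coherent sheaf to a flat
one factorizes through a good morphism $M\rarrow M'$. \par
\textup{(b)} The colimit $P$ of a sequence of good morphisms
$M_1\rarrow M_2\rarrow\dotsb$ is a countably generated vector bundle.
\end{lem}

\begin{proof}
 (a)~The sheaf $\Phi=M^\vee$ is coherent.
 Let $u$ and $\tilde u$ be as in Lemma~\ref{coefficients}(b), and put
$h=(f,\tilde u)\:M\rarrow F\oplus p_*\cO_U^r$.
 By Lemma~\ref{coefficients}(c), we have $p^*h=vu$ for some~$v$.
 Let $M'\subset F\oplus p_*\cO_U^r$ be a coherent subsheaf that contains
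the image of $h$ and such that $p^*M'$ contains the image of~$v$.
 Then $p^*M\rarrow p^*M'$ factorizes through $\cO_U^r$.
 The projection $M'\rarrow p_*\cO_U^r$ extends $u$ to $p^*M'$, and
the components of $u$ generate $(p^*M)^\vee$.
 So $M\rarrow M'$ is good.

 (b)~The morphism $p^*M_n\rarrow p^*P$ has the form $vu$ with
$u\:p^*M_n\rarrow\cO_U^r$.
 Extending $u$ successively to all the modules $p^*M_m$, \,$m>n$, we
obtain $w\:p^*P\rarrow\cO_U^r$.
 The endomorphism $vw$ fixes the image of $p^*M_n$ pointwise.
 Apply Lemmas~\ref{projectivity-criterion} and~\ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{govorov-lazard}]
 The ``if'' part is obvious.
 Let $F$ be a flat sheaf.
 Enumerate its coherent subsheaves $F_s$, possibly with repetitions, by
an infinite set~$S$.
 Let $I$ be the directed poset of nonempty finite subsets of~$S$.

 For every $n\ge1$, we construct a commutative diagram of coherent
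sheaves $M_j^n$ over $F$, indexed by the $j\in I$ with $|j|\le n$.
 We also construct morphisms $M_j^n\rarrow M_j^{n+1}$ over $F$, natural
in~$j$.
 Put $M^1_{\{s\}}=F_s$.

 Given the diagram $M^n$, define $M_j^{n+1}$ by induction on~$|j|$.
 For $|j|\le n$, let $K_j$ be the colimit of the finite diagram formed by
the sheaves $M_i^n$ with $i\subseteq j$ and the sheaves $M_i^{n+1}$ with
$i\subsetneq j$.
 This is a coherent sheaf over~$F$.
 Using Lemma~\ref{good-morphisms}(a), choose a factorization
$K_j\rarrow M_j^{n+1}\rarrow F$ whose first morphism is good.
 For $|j|=n+1$, let $M_j^{n+1}\subset F$ be the sum of the subsheaves
$F_s$ with $s\in j$ and the images of the sheaves $M_i^{n+1}$ with
$i\subsetneq j$.

 We claim that the morphisms $M_j^n\rarrow M_j^{n+1}$ are good.
 The first condition holds because they factorize through
$K_j\rarrow M_j^{n+1}$.
 For the second one, a functional on $p^*M_j^n$ determines a compatible
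family of functionals on the modules $p^*M_i^n$, \,$i\subseteq j$.
 We extend it to a compatible family on the modules $p^*M_i^{n+1}$ by
induction on~$|i|$.
 At the step~$i$, the functionals already defined glue to a functional on
$p^*K_i$, and this extends to $p^*M_i^{n+1}$.
 The case $i=j$ proves the claim.

 By Lemma~\ref{good-morphisms}(b), the sheaves
$P_j=\varinjlim_{n\ge|j|}M_j^n$ are countably generated vector bundles.
 They form a diagram over $F$ indexed by~$I$.
 The morphism $\varinjlim_jP_j\rarrow F$ is surjective, since its image
contains all the~$F_s$.
 Let $x\in p^*P_i$ be an element that maps to zero in $p^*F$.
 It comes from $p^*M_i^n$ for some $n\ge|i|$.
 Choose $j\supset i$ with $|j|>n$.
 The morphism $M_i^n\rarrow P_j$ factorizes through $M_j^{|j|}$, which is
a subsheaf of~$F$.
 Hence $x$ maps to zero in $p^*P_j$.
 Thus $\varinjlim_jP_j\simeq F$.
\end{proof}

\Section{Two Constructions of the Derived Category of Flat Sheaves}
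\label{neeman-secn}

 Let $\fX$ be an ind-stack with charts $p_n\:U_n\rarrow X_n$.
 A complex of flat pro-sheaves $\fF^\bu$ is called \emph{pure acyclic} if
it is acyclic in the exact category $\fX\Flat$.
 This means that all the complexes $\fF_n^\bu$ are acyclic with flat
sheaves of cocycles.
 By a \emph{test functor} we mean a functor
$$
 \fF^\bu\longmapsto H^q(N\ot_{\cO(U_n)}p_n^*\fF_n^\bu),
$$
where $q\in\boZ$, \ $n\ge1$, and $N$ is an $\cO(U_n)$-module.
 Test functors are homological on the homotopy category $\Hot(\fX\Flat)$
and preserve directed colimits of complexes.
 A complex of flat pro-sheaves is pure acyclic if and only if all
the test functors annihilate it.

\begin{lem} \label{periodicity}
 Any pure acyclic complex of vector bundles on\/ $\fX$ is acyclic in
the exact category\/ $\fX\Vect$.
\end{lem}

\begin{proof}
 By the theorem of Benson--Goodearl~\cite[Theorem~2.5]{BG} and
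Neeman~\cite[Remark~2.15]{Neem}, the cocycles of an acyclic complex of
projective modules are projective whenever they are flat.
 Apply this on every $U_n$ and use Lemma~\ref{descent}.
\end{proof}

\begin{prop} \label{bundle-resolutions}
 For every complex of flat pro-sheaves\/ $\fF^\bu$ on\/ $\fX$, there is
a morphism\/ $\fP^\bu\rarrow\fF^\bu$ from a complex of vector bundles
whose cone is pure acyclic.
\end{prop}

\begin{proof}
 Each complex $\fF_n^\bu$ is a directed colimit of bounded complexes of
finitely presented sheaves.
 Apply Theorem~\ref{factorization-theorem} to all the morphisms from
these complexes to $\fF_n^\bu$, for all~$n$, and take the direct sum.
 This gives a morphism from a complex of vector bundles to $\fF^\bu$ that
every test functor takes to a surjection.

 Put $\fF(0)^\bu=\fF^\bu$.
 Given $\fF(r)^\bu$, choose a morphism $\fP(r)^\bu\rarrow\fF(r)^\bu$ of
this kind, and let $\fF(r+1)^\bu$ be its cone.
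 Every test functor annihilates the inclusion
$\fF(r)^\bu\rarrow\fF(r+1)^\bu$.
 So the complex $\fF(\infty)^\bu=\varinjlim_r\fF(r)^\bu$ is pure acyclic.
 The inclusion $\fF^\bu\rarrow\fF(\infty)^\bu$ is termwise split, and
the terms of its cokernel are direct sums of terms of the complexes
$\fP(r)^\bu$.
 Denoting the cokernel by $\fP^\bu[1]$, we obtain a distinguished
triangle $\fP^\bu\rarrow\fF^\bu\rarrow\fF(\infty)^\bu\rarrow\fP^\bu[1]$ in
$\Hot(\fX\Flat)$.
\end{proof}

 We come to the global version of Neeman's theorem.

\begin{thm} \label{global-neeman}
 Let\/ $\fX$ be a sequence of closed immersions of quasi-compact
algebraic stacks with affine diagonal.
 Then the inclusion\/ $\fX\Vect\rarrow\fX\Flat$ induces a triangulated
equivalence
$$
 \sD(\fX\Vect)\simeq\sD(\fX\Flat).
$$
 For a complex of flat pro-sheaves\/ $\fF^\bu$ on\/ $\fX$, the following
conditions are equivalent:
\begin{enumerate}
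\renewcommand{\theenumi}{\roman{enumi}${}^{\mathrm g}$}
\item every morphism to\/ $\fF^\bu$ from a complex of vector bundles
factorizes, up to homotopy, through an acyclic complex in the exact
category\/ $\fX\Vect$;
\item $\fF^\bu$ is pure acyclic.
\end{enumerate}
\end{thm}

\begin{proof}
 By Proposition~\ref{bundle-resolutions}
and~\cite[Proposition~10.2.7(ii)]{KS}, the category $\sD(\fX\Flat)$ is
equivalent to the quotient of $\Hot(\fX\Vect)$ by the pure acyclic
complexes of vector bundles.
 By Lemma~\ref{periodicity}, this quotient is $\sD(\fX\Vect)$.

 (i$^{\mathrm g}$)~$\Longrightarrow$~(ii$^{\mathrm g}$)
 Take a morphism $\fP^\bu\rarrow\fF^\bu$ as in
Proposition~\ref{bundle-resolutions}.
 Every test functor takes it to an isomorphism, which is zero
by~(i$^{\mathrm g}$).
 So all the test functors annihilate~$\fF^\bu$.

 (ii$^{\mathrm g}$)~$\Longrightarrow$~(i$^{\mathrm g}$)
 Let $f\:\fP^\bu\rarrow\fF^\bu$ be a morphism from a complex of vector
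bundles.
 Complete it to a distinguished triangle
$\fC^\bu\rarrow\fP^\bu\rarrow\fF^\bu\rarrow\fC^\bu[1]$, and choose
$\fQ^\bu\rarrow\fC^\bu$ as in Proposition~\ref{bundle-resolutions}.
 Both morphisms $\fQ^\bu\rarrow\fC^\bu\rarrow\fP^\bu$ have pure acyclic
cones.
 So the cone of their composition is a pure acyclic complex of vector
bundles, and it is acyclic in $\fX\Vect$ by Lemma~\ref{periodicity}.
 The composition $\fQ^\bu\rarrow\fP^\bu\rarrow\fF^\bu$ is null-homotopic,
so $f$ factorizes through this cone up to homotopy.
\end{proof}

 In particular, Murfet's mock homotopy category of
projectives~\cite{Mur} on a quasi-compact semi-separated scheme is always
the derived category of the exact category of vector bundles.

\begin{rem}
 Let $\R$ be a complete, separated commutative topological ring with
a base of open ideals $\fI_1\supset\fI_2\supset\dotsb$, and put
$X_n=\Spec\R/\fI_n$.
 Then $\fX\Flat$ is the category of flat
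$\R$-contramodules~\cite[Lemma~4.4]{Pneem}.
 Any admissible epimorphism $\fF\rarrow\fP$ onto a vector bundle splits.
 Indeed, the maps $\fF_{n+1}\rarrow\fF_n\times_{\fP_n}\fP_{n+1}$ are
surjective, so compatible sections can be chosen by induction on~$n$.
 Hence the vector bundles are the projective contramodules, and acyclic
complexes in $\fX\Vect$ are contractible.
 Thus Theorem~\ref{global-neeman} contains the commutative case of
the equivalence (i$^{\mathrm c}$)~$\Longleftrightarrow$~(ii$^{\mathrm c}$)
of~\cite[Theorem~11.1]{Pneem}, and of the identification of the homotopy
category of projective contramodules with the derived category of flat
ones in~\cite[Corollary~11.2]{Pneem}.
\end{rem}

\begin{qst}
 Does every quasi-compact algebraic stack with affine diagonal have
enough flat sheaves?
 By Theorem~\ref{resolution-theorem}, it would then have enough vector
bundles.
 We have not proved this for singular Noetherian stacks of infinite
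cohomological dimension.
 We also do not know whether the Noetherian assumption can be dropped in
Theorem~\ref{govorov-lazard}.
\end{qst}

\bigskip
\end{document}
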